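# Coded caching with user cooperation: the exact delay under uncoded placement, and gaps of 2 and 3/2 in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, You, Wu and Ma determined the optimal delay of a cache-aided broadcast network with user cooperation to within a factor of 31. We give a better scheme and prove that it is exactly optimal under uncoded placement. Against arbitrary placements it is always within a factor of 2, and within $3/2+O(1/t)$, where $t=KM/N$. The last result rests on a new converse for the classical shared-link problem, which also improves the factor 2 of Yu, Maddah-Ali and Avestimehr when $t$ is large.

## 1. Model and results

### 1.1 Model

We use the network of [1]. A server holds a library $\mathbf W=(W_1,\dots,W_N)$ of independent uniform $F$-bit files. There are $K$ users, with $2\le K\le N$. User $k$ caches a function $Z_k$ of the library, of at most $MF$ bits. Put $t=KM/N$. The placement is *uncoded* if each $Z_k$ is a fixed subset of the library bits.

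User $k$ then requests $W_{d_k}$, and delivery lasts $TF$ slots. In each slot:

- the server broadcasts one bit;
- at most $\alpha$ disjoint groups of users are active, and in each group one user sends one bit to the other members.

Here $1\le\alpha\le\lfloor K/2\rfloor$ is the parameter $\alpha_{\max}$ of [1]. The schedule may depend on the demands.

In [1], a user's transmissions are functions of its cache. Our scheme obeys this restriction. Our lower bounds also allow transmissions to depend on the server's message and on bits received earlier.

Let $T^*$ be the infimum of delays achievable for every demand vector, with vanishing error as $F\to\infty$. Let $T_{\rm u}$ be the same infimum over uncoded placements.

### 1.2 Previous results

For integer $t$, Chen, You, Wu and Ma [1] achieve
$$T_{\rm central}=\min_{1\le g\le\alpha}\frac{K-t}{1+t+g\min\{\lfloor K/g\rfloor-1,\;t\}},$$
and for other $t$ they take the lower convex envelope. Their main theorem is $T_{\rm central}\le31\,T^*$, and they leave a smaller gap as future work. I know of no later improvement for this network.

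More is known for two simpler networks.

- **No cooperation.** Let $R^*$ be the optimal load of the classical shared-link network. The Maddah-Ali–Niesen scheme [2] is optimal under uncoded placement [3, 4]. Yu, Maddah-Ali and Avestimehr [5] proved that it is within a factor $2.00884$ of $R^*$, and within $2$ if $N\ge K(K+1)/2$. This remains the general benchmark in recent work [11].
- **No server, one common channel.** Yapar, Wan, Schaefer and Caire [7] proved that the Ji–Caire–Molisch scheme [6] is optimal under uncoded placement and one-shot delivery, and within a factor $4$ in general. A general converse for uncoded data on a common channel is given in [8].

The immediate bound $T^*\ge R^*/(1+\alpha)$ gives no constant gap here. It tends to $0$ as $\alpha\to\infty$ with $M/N>0$ fixed, whereas $T^*\ge(1-M/N)/2$.

### 1.3 New results

For $0<\theta\le K$ and integers $0\le j,\rho\le K-1$, define
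$$v_j=\frac{(\theta-j)^+}{K-j},\qquad \psi=\max_j\,(j+1)v_j,\qquad \phi(\rho)=\max_j\,\min\{\rho,j\}\,v_j .$$
A *profile* is a list of positive integers $(\rho_1,\dots,\rho_g)$ with $g\le\alpha$ and $\sum_i(\rho_i+1)\le K$. It records the number of receivers in each active group. Put
$$\Gamma(\theta)=\psi+\max_{\text{profiles}}\sum_i\phi(\rho_i),\qquad U(t)=\max_{1\le\theta\le K}\frac{\theta-t}{\Gamma(\theta)}. \tag{1}$$

**Theorem 1 (uncoded placement).** For all $K,N,M,\alpha$, we have $T_{\rm u}=U(t)\le T_{\rm central}$.

**Theorem 2 (arbitrary placement).** For all $K,N,M,\alpha$,
$$\tfrac12\,U(t)\le T^*\le U(t).$$
Moreover, with $t_0=K\alpha/(K\alpha+K-1)$,
$$T^*=K(1-t)\quad\text{for }t\le t_0,\qquad\qquad T^*=\frac{K-t}{2K-1}\quad\text{for }t\ge K-1 .$$

**Theorem 3 (below the factor 2).** Let $t\ge39$. For arbitrary placement and every $\alpha$,
$$\text{(a)}\quad R^*\ge\frac23\cdot\frac{t-13}{t+8}\left(\frac NM-1\right),\qquad\qquad\text{(b)}\quad U(t)\le\frac32\cdot\frac{t+8}{t-15}\;T^* .$$

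The load of [2] is at most $N/M-1$. So (a) determines the classical tradeoff within $3/2+O(1/t)$, uniformly in $N\ge K$. The proof of Theorem 2 also lowers the serverless factor from 4 to 2 for $N\ge K$ (Section 5.3).

The converses in Theorems 1 and 2 use only distinct demands. Theorem 3 also uses repeated demands. The exact value of $T^*$ for intermediate cache sizes remains open.

**Comparison with [1].** On $[0,1]$ we have $T_{\rm central}=K(1-t)+t(K-1)/(\alpha+2)$. At $t=t_0$ this gives
$$T_{\rm central}=\left(2-\frac2{\alpha+2}\right)T^*,$$
while our scheme is optimal there. So the new scheme can be almost twice as fast.

It can also be strictly better at integer $t$. For the example of [1], with $K=N=6$, $M=4$ and $\alpha=2$, we have $T_{\rm central}=2/9$ and $U=3/14$. The latter value is certified by $\theta=40/7$ in (1) and by $(p_2,p_4,p_5)=(3,5,6)/14$ in Section 3.

## 2. Preliminaries

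Fix $\theta$. On $[0,K)$ let
$$f(x)=\frac{x(\theta-x)}{K-x},\qquad\text{so that}\qquad f'(x)=1-\frac{K(K-\theta)}{(K-x)^2}.$$
The function $f$ is concave and the sequence $v_j$ is nonincreasing. Hence $\phi(\rho)=\max_{0\le j\le\rho}f(j)$, with the maximum over integers. In particular, $\phi$ is concave and nondecreasing, and $\phi(0)=0$.

In the converses, all entropies and lengths are divided by $F$. We omit the $o(1)$ terms from Fano's inequality. Formally, each proof involves finitely many bounded quantities, and we pass to a subsequence of $F$ along which they converge.

Let $X_0$ be the server's message and $\ell_0\le T$ its length. For $\rho\ge1$, let $\ell_\rho$ be the total length of the user transmissions with exactly $\rho$ receivers. Summing over slots gives
$$\operatorname{cost}_\theta:=\psi\,\ell_0+\sum_{\rho\ge1}\phi(\rho)\ell_\rho\le\Gamma(\theta)\,T. \tag{2}$$
We will show that, averaged over distinct demands, $\operatorname{cost}_\theta$ is at least $\theta-t$ for uncoded placement and at least $(\theta-t)/2$ in general.

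Given any set of values of $\rho$, call the user bits with that many receivers *public*. Let $\Pi$ list the public bits in time order. Let $Y_k$ consist of the non-public user bits received by user $k$. Then:

- **(F1)** A bit of $\Pi$ sent by user $k$ is a function of $Z_k,Y_k,X_0$ and the earlier bits of $\Pi$.
- **(F2)** $W_{d_k}$ is a function of $Z_k,Y_k,X_0,\Pi$.

## 3. The scheme

The *level* of a library bit is the number of users that cache it. We use the XOR transmissions of [1, 2, 6], but let the server and the groups work on different levels. Unequal memory allocation between downlink and device-to-device traffic has appeared in a different wireless model; see the discussion in [10, §I-A].

**Placement.** Give level $j$ a fraction $p_j$ of each file $W_n$. Split this fraction equally into subfiles $W_{n,A}$ with $|A|=j$, where $W_{n,A}$ is cached by the users in $A$. The constraints are
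$$p_j\ge0,\qquad\sum_{j=0}^Kp_j=1,\qquad\sum_{j=0}^Kjp_j\le t. \tag{3}$$
The users together lack $(K-j)p_jF$ requested bits of level $j$.

**Delivery.** There are two kinds of transmission.

- The server, working on level $j$, chooses a set $S$ of $j+1$ users. It sends the XOR, over $k\in S$, of one new bit of $W_{d_k,S\setminus\{k\}}$. This delivers $j+1$ bits.
- A group with $\rho$ receivers, working on level $j$, chooses $\min\{\rho,j\}$ of them and a set $S$ of $j+1$ users containing these receivers and the sender. The sender transmits the XOR, over the chosen receivers $k$, of one new bit of $W_{d_k,S\setminus\{k\}}$. This delivers $\min\{\rho,j\}$ bits.

In both cases the sender knows every summand, and each intended receiver knows every summand but its own. Exhausted subfiles are padded with zeros.

A *mode* $\omega$ consists of a profile, a level for the server, and a level for each group. Let $\gamma_{\omega j}$ be the number of level-$j$ bits it delivers per slot.

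Run mode $\omega$ for $x_\omega F$ slots, using all $K!$ relabellings of the users equally often. The delivered level-$j$ bits are then spread equally over all pairs $(k,A)$ with $|A|=j$ and $k\notin A$. So every demand is met if
$$\sum_\omega x_\omega\gamma_{\omega j}\ge(K-j)p_j\qquad(0\le j<K). \tag{4}$$
Rounding costs $o(F)$ slots. Hence $T_{\rm u}$ is at most the minimum of $\sum_\omega x_\omega$ subject to $x\ge0$, (3) and (4).

**The value of the program.** Its dual maximizes $\lambda-\mu t$ over real $\lambda$ and $\mu,y_j\ge0$, subject to
$$(K-j)y_j\ge\lambda-\mu j\quad(j<K),\qquad\lambda\le\mu K,\qquad\sum_j\gamma_{\omega j}y_j\le1\quad\text{for all }\omega .$$
If the optimum is zero, it is at most $U(t)$. Otherwise $\lambda,\mu>0$ at an optimal solution. Put $\theta=\lambda/\mu\le K$. Then $y_j\ge\mu v_j$, and choosing the best mode gives $\mu\Gamma(\theta)\le1$. So the optimum is at most $(\theta-t)/\Gamma(\theta)$.

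For $\theta\le1$ this ratio equals $K(1-t/\theta)$, which is largest at $\theta=1$. Therefore $T_{\rm u}\le U(t)$.

For integer $t$, the value $T_{\rm central}$ is attained in this program by a single mode. The optimum is convex in $t$, so also $T_{\rm u}\le T_{\rm central}$.

## 4. The converse for uncoded placement

Fix an uncoded placement and a vector of distinct demands. Let $\eta_jF$ be the number of level-$j$ bits that a user requests and lacks, summed over users. Let $E_j$ consist of all library bits of level greater than $j$, with $E_{-1}=\mathbf W$. For $0\le j<K$, put
$$r_j=H(X_0\mid E_j)-H(X_0\mid E_{j-1}),\qquad z_j=H(\Pi\mid X_0,E_j)-H(\Pi\mid X_0,E_{j-1}).$$
These numbers are nonnegative, $\sum_jr_j\le\ell_0$, and $\sum_jz_j$ is at most the length of $\Pi$. The numbers $r_j$ do not depend on which bits are public.

**Lemma 4.** For every choice of public bits and every $0\le m<K$,
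$$\sum_{j\le m}\eta_j\le\sum_{j\le m}\big[(j+1)r_j+jz_j\big]+\sum_kH(Y_k). \tag{5}$$

*Proof.* Every information quantity in this proof is conditioned on $E_m$. Write $\Xi=(X_0,\Pi)$. By (F2),
$$H(W_{d_k}\mid Z_k)=I(W_{d_k};Y_k\mid Z_k)+I(W_{d_k};\Xi\mid Z_k,Y_k).$$
Add $I(\Xi;Z_k,Y_k)$ to both sides and use the chain rule:
$$\begin{aligned}H(W_{d_k}\mid Z_k)+I(\Xi;Z_k,Y_k)&=I(\Xi;Z_k,W_{d_k})+I(W_{d_k},\Xi;Y_k\mid Z_k)\\&\le I(\Xi;Z_k,W_{d_k})+H(Y_k).\end{aligned} \tag{6}$$
We sum (6) over $k$. The first term sums to $\sum_{j\le m}\eta_j$. By (F1) and the chain rule,
$$\sum_kI(\Xi;Z_k,Y_k)\ge\sum_k\ \sum_{i:\ \Pi_i\text{ sent by }k}H(\Pi_i\mid X_0,\Pi_{<i})=H(\Pi\mid X_0)=\sum_{j\le m}z_j .$$

For the right side of (6), list the library bits outside $E_m$ as $w_1,w_2,\dots$ in order of decreasing level. They are independent, so for every index set $A$,
$$I(\Xi;w_A)\le\sum_{i\in A}I(\Xi;w_i\mid w_{<i}).$$
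Because the demands are distinct, a level-$j$ bit belongs to $(Z_k,W_{d_k})$ for at most $j+1$ users $k$. The terms $I(\Xi;w_i\mid w_{<i})$ at level $j$ sum to $r_j+z_j$. Hence
$$\sum_kI(\Xi;Z_k,W_{d_k})\le\sum_{j\le m}(j+1)(r_j+z_j).$$
Substituting these estimates into (6) proves (5). ∎

Fix $1\le q<K$ and make public the bits with more than $q$ receivers. Put $e_0=1$ and $e_j=\min\{1,q/j\}$ for $1\le j<K$, and put $e_K=0$. Multiply (5) by $e_m-e_{m+1}\ge0$ and sum over $m$. Since $je_j\le q$, we obtain
$$\sum_je_j\eta_j\le\sum_je_j(j+1)r_j+\sum_{\rho\ge1}\min\{\rho,q\}\,\ell_\rho . \tag{7}$$
Taking $m=0$ in (5), with all bits public, also gives $\eta_0\le r_0$.

Since $\phi$ is concave and nondecreasing with $\phi(0)=0$, we can write
$$\phi(\rho)=\sum_{q=1}^{K-1}c_q\min\{\rho,q\},\qquad c_q\ge0,\qquad\sum_qc_q=\phi(1)=v_1 .$$
Sum (7) with weights $c_q$, and add $v_0-v_1\ge0$ times the inequality $\eta_0\le r_0$. With $u_0=v_0$ and $u_j=\phi(j)/j$ for $j\ge1$, this gives
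$$\sum_ju_j\eta_j\le\sum_j(j+1)u_jr_j+\sum_{\rho\ge1}\phi(\rho)\ell_\rho .$$

We have $u_j\ge v_j$. We also have $(j+1)u_j\le\psi$. This is clear for $j=0$. For $j\ge1$, write $\phi(j)=iv_i$ with $1\le i\le j$; then $(1+1/j)\,iv_i\le(i+1)v_i\le\psi$. Consequently
$$\sum_jv_j\eta_j\le\operatorname{cost}_\theta .$$

Let $p_j$ be the fraction of the library at level $j$, so that (3) holds. Under uniformly random distinct demands, $\eta_j$ has mean $(K-j)p_j$. Averaging and using (2),
$$\Gamma(\theta)\,T\ge\sum_{j=0}^K(\theta-j)^+p_j\ge\theta-t .$$
This proves Theorem 1. ∎

## 5. The factor 2

From now on the placement is arbitrary. Relabel the users and the files by independent uniform permutations, and average all entropies and lengths over the relabelling. An averaged entropy involving only caches and files is then invariant under permuting the labels. Define
$$G(k,i)=H(Z_{[k]}\mid W_{[i]}),\qquad a(k,i)=H(W_i\mid Z_{[k]},W_{[i-1]}),$$
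where $[k]=\{1,\dots,k\}$. Extend both to real $k$ by linear interpolation.

By symmetry, and because conditioning reduces entropy, $G$ is concave in $k$ and $a$ is nonincreasing in $i$. Also $G(0,i)=G(k,N)=0$. It follows that $G(k,i)/k$ is nonincreasing in $k$, and that
$$1-a(k,i)=G(k,i-1)-G(k,i),\qquad(N-i)\big(1-a(k,i)\big)\le G(k,i). \tag{8}$$

### 5.1 A two-parameter lower bound

For real $1\le\kappa\le s\le K$, put
$$m=m(s,\kappa)=\int_0^s\max\{\kappa,\lceil x\rceil\}\,dx .$$

**Lemma 5.** If $m\le K\kappa$, then the lengths averaged over distinct demands satisfy
$$\ell_0+\sum_{\rho\ge1}\min\Big\{1-\frac\kappa K,\ \frac{\rho s}K\Big\}\,\ell_\rho\ \ge\ s-\frac{mt}K. \tag{9}$$

The proof adapts the successive-decoding bounds of [9] and [5, Theorem 2]. We reveal $\kappa$ caches at the outset, so that the public transmissions of those users need not be counted.

*Proof.* Let user $i$ request file $i$, after relabelling. For $1\le i\le e:=\lceil s\rceil$, put $k_i=\max\{\kappa,i\}$ and $w_i=\min\{1,s-i+1\}$. Thus $\sum w_i=s$ and $\sum w_ik_i=m$. Make public the bits with $\rho s\ge K-\kappa$.

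*Step 1: the left side of (9) is at least $\sum_iw_i\,a(k_i,i)$.*

First suppose that $\kappa$ and $s$ are integers. Let $\Xi$ consist of $X_0,Y_1,\dots,Y_s$ and the public bits sent by users outside $[\kappa]$. By (F1), $\Xi$ and $Z_{[\kappa]}$ determine $\Pi$, bit by bit. By (F2), $\Xi$ and $Z_{[k_i]}$ determine $W_i$. Hence
$$\sum_{i\le s}a(k_i,i)=\sum_{i\le s}I(\Xi;W_i\mid Z_{[k_i]},W_{[i-1]})\le H(\Xi).$$
The random order of the users is independent of the underlying demand vector. So the mean length of $\Xi$ is
$$\ell_0+\Big(1-\frac\kappa K\Big)\sum_{\text{public }\rho}\ell_\rho+\frac sK\sum_{\text{other }\rho}\rho\,\ell_\rho .$$
This argument works for any choice of public bits.

For real parameters, keep the public bits fixed. Apply the integer case to $\lfloor\kappa+\xi\rfloor\le\lfloor s+\xi\rfloor$, and average over $\xi$ uniform on $[0,1)$. Each index $i\le s$ contributes $a(k_i,i)$ on average. If $e>s$, index $e$ contributes $a(e,e)$ with probability $w_e$. This proves Step 1.

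*Step 2: $\sum_iw_i\,a(k_i,i)\ge s-mM/N$.*

Put $\delta_i=(1-a(k_i,i))/k_i$, $\beta_i=G(k_i,i)/k_i$ and $\beta_0=M$. By (8) and the monotonicity of $G(k,i)/k$,
$$\delta_i\le\beta_{i-1}-\beta_i,\qquad(N-i)\delta_i\le\beta_i .$$
Let $c_i=w_ik_i$, $S_i=(c_i+\dots+c_e)/(N-i+1)$ and $S_{e+1}=0$. Then
$$c_i=S_i+(N-i)(S_i-S_{i+1}).$$
We have $S_1=m/N\le\kappa$, and $c_i\ge\kappa$ for $i<e$. By induction, the sequence $S_i$ is therefore nonincreasing. Hence
$$c_i\delta_i\le S_i(\beta_{i-1}-\beta_i)+(S_i-S_{i+1})\beta_i=S_i\beta_{i-1}-S_{i+1}\beta_i .$$
Summing gives $\sum c_i\delta_i\le S_1M=mM/N$. Since $\sum w_i\,a(k_i,i)=s-\sum c_i\delta_i$, the lemma follows. ∎

### 5.2 Choosing the parameters

Fix $\theta\in[1,K]$ and set $\kappa=\max\{1,s/\theta\}$. The continuous function $\theta m-Ks$ is nonpositive at $s=1$ and nonnegative at $s=K$. Choose $s$ with $\theta m=Ks$. Then $m\le K\kappa$, with equality if $\kappa>1$.

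Put $P=(K-\kappa)/(2m)$. Multiplying (9) by $K/m$ gives
$$\theta-t\le\frac Km\,\ell_0+\sum_{\rho\ge1}\min\Big\{2P,\frac{\rho\theta}K\Big\}\ell_\rho . \tag{10}$$

**Lemma 6.** With these parameters:

1. $f(j)\ge P$ for some integer $1\le j\le K-1$.
2. $K/m\le2\psi$.
3. $\min\{2P,\rho\theta/K\}\le2\phi(\rho)$ for $1\le\rho\le K-1$.

*Proof of 1.* If $\kappa>1$ and $2s\ge K+\kappa$, then
$$f(1)=\frac{\theta-1}{K-1}\ge\frac{s-\kappa}{K\kappa}\ge P.$$

In the remaining cases $0<P<K$. For $0\le x<K$, the inequality $f(x)\ge P$ is equivalent to
$$x^2-(\theta+P)x+KP\le0 .$$
This quadratic is positive at $0$, nonnegative at $K$, and has its vertex in $(0,K)$. It therefore suffices to show that its discriminant $\Delta$ is at least $1$. We can then take $j$ to be the ceiling of the smaller root.

Put $\sigma=s+\frac12$. Let $\varepsilon=0$ if $\kappa=1$, and $\varepsilon=1$ otherwise. Then
$$2m=2\int_0^s\lceil x\rceil\,dx+2\sum_{i\ge1}(\kappa-i)^+\le\sigma^2+\kappa^2-\kappa+\frac\varepsilon4 .$$
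Using this as a lower bound on $\sigma^2$, we get
$$\begin{aligned}4m^2(\Delta-1)&=(2K\sigma-\kappa)^2-8Km(K-\kappa)-4m^2\\&\ge4K\kappa(K-\sigma)+\kappa^2-\varepsilon K^2-4(K\kappa-m)^2 .\end{aligned} \tag{11}$$

*Case $\kappa=1$.* Here $1\le2s-1\le m\le K$, so the right side of (11) is at least $6Km-4m^2-4K+1$. This expression is concave in $m$. Its values at $m=1$ and $m=K$ are $2K-3$ and $2K^2-4K+1$, both positive.

*Case $\kappa>1$ and $2s<K+\kappa$.* Put $d=K-\kappa$. We first show that $d>2$. Since $m=K\kappa$,
$$\int_s^K\lceil x\rceil\,dx=m(K,\kappa)-K\kappa=\sum_{i=1}^K(i-\kappa)^+ .$$
Suppose $d\le2$. The left side exceeds $Kd/2$, because $K-s>d/2$. The right side equals $d+(d-1)^+$, which is at most $Kd/2$ because $d>1$ forces $K\ge3$. This is a contradiction.

Hence $1<\kappa<K-2$, and so $K\ge4$. The right side of (11) is at least
$$2K\kappa(K-\kappa-1)+\kappa^2-K^2 .$$
This is concave in $\kappa$. Its values at $\kappa=1$ and $\kappa=K-2$ are $K^2-4K+1$ and $2K^2-8K+4$, both positive.

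*Proof of 2.* If $2s\ge K$, then $2\psi\ge2v_0=2s/m\ge K/m$.

Otherwise $P>0$. Take $j$ from part 1. Then $\kappa(j+1)\le K$. This is clear if $\kappa=1$. If $\kappa>1$, then $f(j)>0$ gives $j<\theta=s/\kappa$, so $\kappa(j+1)\le2\kappa j<2s<K$. It follows that
$$2\psi\ge2\,\frac{j+1}j\,P\ge\frac{2KP}{K-\kappa}=\frac Km .$$

*Proof of 3.* If $f'(\rho)\le0$, concavity gives $\phi(\rho)=\max_jf(j)\ge P$. Otherwise $K(K-\theta)<(K-\rho)^2$, so
$$\frac{\phi(\rho)}\rho\ge1-\frac{K-\theta}{K-\rho}\ge1-\sqrt{1-\frac\theta K}\ge\frac\theta{2K}.\qquad∎$$

### 5.3 Proof of Theorem 2

Inequality (10) and Lemma 6 give
$$\theta-t\le2\operatorname{cost}_\theta\qquad(1\le\theta\le K). \tag{12}$$
By (2), $U(t)\le2T^*$. Section 3 gives $T^*\le U(t)$.

For small caches, Lemma 5 with $s=\kappa=K$ gives $T^*\ge K(1-t)$. To attain this, take $p_0=1-t$ and $p_1=t$. The server delivers level $0$ in time $K(1-t)$. Meanwhile $\alpha$ pairs deliver level $1$ in time $(K-1)t/\alpha$, which is no longer when $t\le t_0$.

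For large caches, note that $\sum_\rho\rho\,\ell_\rho\le(K-1)T$. So Lemma 5 with $s=\kappa=1$ gives $T^*\ge(K-t)/(2K-1)$. For $t\ge K-1$, this is attained using levels $K-1$ and $K$ and a single group containing all users. ∎

**The serverless network.** Inequality (12) also applies when $\ell_0=0$. For $t\ge1$, the load of [6] is the lower convex envelope of the points $(j,(K-j)/j)$, $1\le j\le K$. Write its linear piece at $t$ as $c(\theta-t)$, where $c>0$ and $1\le\theta\le K$. This line lies below all the points, so $c\,\phi(\rho)\le1$ for every $\rho$. By (12), $c(\theta-t)\le2\sum_\rho\ell_\rho$. Thus that scheme is within a factor 2 of optimal for $N\ge K$.

## 6. The factor 3/2

### 6.1 Proof of Theorem 3(a)

Consider a shared-link scheme of load $R$, with message $X_{\mathbf d}$ for demand $\mathbf d$. We keep the averaging and notation of Section 5. Put
$$n=N/M=K/t,\qquad a_k=a(k,k),\qquad R_k=R-a_1-\dots-a_k .$$
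If users $1,\dots,k$ request files $1,\dots,k$, the chain rule gives
$$0\le H(X_{\mathbf d}\mid Z_{[k]},W_{[k]})\le R_k, \tag{13}$$
whatever the other users request. By symmetry, the same holds for any $k$ users with distinct requests.

If $n\le3/2$, then (8) and (13) give $R\ge a_1\ge1-1/n\ge\frac23(n-1)$. So assume $n>3/2$.

We will define a second decreasing sequence $B_k$, such that a small $R_k$ forces $B_k$ to fall quickly and a small $B_k$ forces $R_k$ to fall quickly. The factor $2/3$ comes from tracking their product.

**Parameters.** Put
$$s=\lceil n\rceil-1,\qquad L=\lceil5N/K\rceil,\qquad b=\lfloor(N-s)/L\rfloor,\qquad\nu=bL/M\le n .$$
We have $N-bL\le n+5N/K$ and $M\ge t$. Hence $n-\nu\le(n+5)/t\le13(n-1)/t$. Also $b\le K/5$, $s\le K/39$ and $L\le6N/K$. Therefore
$$\nu-1\ge\Big(1-\frac{13}t\Big)(n-1)\ge\frac13,\qquad\frac\nu b\le\frac6t,\qquad s+4b\le K. \tag{14}$$

Let $V_0$ consist of the first $N-bL\ge s$ files. Divide the remaining files into blocks $V_1,\dots,V_b$ of $L$ files each. Every integer $k<\nu$ satisfies $k\le s$. For $0\le k<\nu$, define
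$$h_k(p)=\frac{H(\mathbf W\mid Z_{[k]},V_0,\dots,V_p)}{bL},\qquad A_k=1-\frac k\nu,$$
$$B_k=\frac2b\sum_{p=0}^{b-1}h_k(p)+\frac1b\sum_{k<i<\nu}A_i .$$
Since $h_0(p)=1-p/b$ and $\nu\ge4/3$,
$$B_0\le1+\frac{1+\nu/2}b\le1+\frac{5\nu}{4b}\le1+\frac8t. \tag{15}$$

**A small $B_k$ forces $R_k$ to fall.** Let $1\le k<\nu$. The cache size gives $h_k(0)\ge A_k$. Since $a(k,i)\le a_k$ for $i\ge k$, we get $h_k(p)\ge(A_k-a_kp/b)^+$. Taking $p=b$, and then comparing the sum with an integral, gives
$$a_k\ge A_k,\qquad B_k\ge2\int_0^1(A_k-a_kx)^+dx=\frac{A_k^2}{a_k}. \tag{16}$$

**A small $R_k$ forces $B_k$ to fall.** The next lemma uses shifted and repeated demands, following the idea of the second converse in [5, Theorem 4]. We apply this idea conditionally on the first $k-1$ caches.

**Lemma 7.** For $1\le k<\nu$,
$$B_{k-1}-B_k\ge\min\{A_k^2/R_k,\ 3A_k\},$$
where $A_k^2/0=\infty$.

*Proof.* Fix an integer $0\le r\le3b$ and put $C=(Z_{[k-1]},V_0)$. Users $1,\dots,k-1$ always request files $1,\dots,k-1$. By (14), we can choose $b+r$ further users. Index them by $i=-r,\dots,b-1$, and write $Z^i$ for their caches.

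Consider rounds $c=1,\dots,r$, each consisting of $L$ demand vectors. In round $c$, user $i$ requests the $L$ files of $V_{i+c}$ if $1\le i+c\le b$. Otherwise it requests file $k$ each time. All other requests are arbitrary. Let $Q_c$ consist of the $cL$ messages of rounds $1,\dots,c$, and put
$$g_i(p,c)=H(Z^i\mid C,V_1,\dots,V_p,Q_c).$$

For $1\le p\le b$, $1\le c\le r$ and $i=p-c$, the block $V_p$ is a function of $(Z^i,Q_c)$. Therefore
$$H(V_p\mid C,V_1,\dots,V_{p-1},Q_c)=g_i(p-1,c)-g_i(p,c)\le g_i(p-1,c-1)-g_i(p,c).$$
Sum over $p$ and $c$. The right side telescopes along each diagonal $p-c=i$, so
$$\sum_{c=1}^rH(\mathbf W\mid C,Q_c)\le\sum_{p=0}^{b-1}g_p(p,0)+\sum_{c=1}^rg_{-c}(0,c). \tag{17}$$

User $-c$ requests file $k$ throughout the first $c$ rounds, and $V_0$ contains $W_{[k]}$. By (13), $H(Q_c\mid C,Z^{-c})\le cLR_k$. Hence
$$H(\mathbf W\mid C,Q_c)-g_{-c}(0,c)=H(\mathbf W\mid C,Z^{-c},Q_c)\ge bLA_k-cLR_k .$$
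Also $g_p(p,0)=bL\,\big(h_{k-1}(p)-h_k(p)\big)$. So (17) gives
$$\sum_{p=0}^{b-1}\big(h_{k-1}(p)-h_k(p)\big)\ge rA_k-\frac{r(r+1)}{2b}R_k .$$

Now choose $z=\min\{bA_k/R_k,\ 3b\}$ and $r=\lfloor z\rfloor$. The right side is at least
$$A_k\Big(r-\frac{r(r+1)}{2z}\Big)\ge\frac{A_k(z-1)}2,$$
where the last inequality is equivalent to $(z-r)^2\le z-r$. Multiplying by $2/b$ and adding $A_k/b$ gives $B_{k-1}-B_k\ge A_kz/b$, as claimed. ∎

**The product.** Put $\pi_k=B_kR_k$, and recall that $R_{k-1}=R_k+a_k$. By (16) and Lemma 7,
$$\pi_{k-1}\ge\Big(\frac{A_k^2}{a_k}+\min\Big\{\frac{A_k^2}{R_k},3A_k\Big\}\Big)(a_k+R_k)\ge4A_k^2. \tag{18}$$
For the last step, use Cauchy–Schwarz if the minimum is $A_k^2/R_k$, and use $a_k\ge A_k$ otherwise.

If $\nu-k>3$, then $R_k\ge a_{k+1}\ge A_{k+1}\ge A_k/3$, so the minimum is $A_k^2/R_k$. Using $a_k\ge A_k^2/B_k$ from (16), we then have
$$\pi_{k-1}\ge\Big(B_k+\frac{A_k^2}{R_k}\Big)\Big(R_k+\frac{A_k^2}{B_k}\Big)=\pi_k+2A_k^2+\frac{A_k^4}{\pi_k}. \tag{19}$$

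We prove by downward induction on $k\ge1$ that
$$\nu^2\pi_{k-1}\ge\tfrac23\,y(y+1)^2\qquad\text{whenever }y:=\nu-k\ge\tfrac13 . \tag{20}$$
For $1/3\le y\le3$, this follows from (18), because $\nu A_k=y$ and $6y\ge(y+1)^2$.

For $y>3$, the induction hypothesis gives $\nu^2\pi_k\ge\frac23(y-1)y^2\ge y^2$. The function $x+y^4/x$ is increasing for $x\ge y^2$. So (19) gives
$$\nu^2\pi_{k-1}\ge\tfrac23(y-1)y^2+2y^2+\frac{3y^2}{2(y-1)}\ge\tfrac23\,(y^3+2y^2+y).$$
This proves (20).

By (14) we may take $k=1$, which gives $B_0R\ge\frac23(\nu-1)$. Combining this with (14) and (15) proves Theorem 3(a). ∎

### 6.2 Proof of Theorem 3(b)

The case $t=K$ is trivial, so let $t<K$. Keep $n=K/t$ and put $\beta=\min\{\alpha,n\}$.

**Upper bound on $U$.** Use only levels $j=\lfloor t\rfloor$ and $j+1$, with mean level $t$. The users then lack $(K-t)F$ bits in total. Use $g=\min\{\alpha,\lceil n\rceil\}$ groups, each with at most $j$ receivers, and with $\min\{gj,K-g\}$ receivers in all. This number is at least $(t-2)\beta$, since $j\ge t-1$ and $g\le2n$. The server delivers at least $t$ further bits per slot. By Theorem 1,
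$$U(t)\le\frac{K-t}{t+(t-2)\beta}\le\frac t{t-2}\cdot\frac{n-1}{1+\beta}. \tag{21}$$

**Lower bound on $T^*$.** Suppose $\alpha\le n$. The server could broadcast every transmission itself, so $(1+\alpha)T^*\ge R^*$, and part (a) applies.

Suppose $\alpha>n$. Apply Lemma 5 with $\kappa=1$ and $s=1,2$, using $\sum_\rho\rho\,\ell_\rho\le KT$. This gives
$$T^*\ge\max\Big\{\frac{n-1}{2n},\ \frac{2n-3}{3n}\Big\}\ge\frac23\cdot\frac{n-1}{n+1}.$$
The first term suffices for $n\le3$, and the second for $n\ge3$.

In both cases,
$$T^*\ge\frac23\cdot\frac{t-13}{t+8}\cdot\frac{n-1}{1+\beta}.$$
Combining this with (21) and $(t-2)(t-13)\ge t(t-15)$ proves Theorem 3(b). ∎
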